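\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\TC}{\mbox{$T$-\textsc{Cycle}}}

\title{A Short Proof of a Subexponential Algorithm and a Linear Kernel\\ for \TC{} on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TC{} problem asks whether an undirected $n$-vertex graph has a cycle through $k$ prescribed terminals. Gahlawat, Rathod and Zehavi showed that on planar graphs it is solvable in time $2^{O(\sqrt k\log k)}\cdot n$ and has a kernel of size $k\log^{O(1)}k$ computable in time $k^{O(1)}\cdot n$. We give one short proof of both results, and it yields better bounds: (i) a deterministic algorithm with running time $2^{O(\sqrt k)}+O(n)$; (ii) a kernel with $O(k)$ vertices and edges, computed deterministically in time $O(n)$.

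We show that a terminal-free part of the graph, attached to the rest at $b$ vertices, can be shrunk to $o(b^2)$ vertices. Doing this by brute force in the constant-size regions of a standard division halves the graph, unless it already has $O(k)$ vertices.
\end{abstract}

\section{Introduction}

The study of cycles through prescribed vertices goes back at least to Dirac~\cite{Dirac}, who proved that any $k\ge2$ vertices of a $k$-connected graph lie on a common cycle. In the corresponding decision problem, \TC, we are given an undirected $n$-vertex graph $G$ and a set $T\subseteq V(G)$ of $k$ \emph{terminals}. The question is whether $G$ has a \emph{$T$-cycle}, that is, a simple cycle containing every terminal.

The problem is fixed-parameter tractable by the work of Robertson and Seymour~\cite{RS13}. Kawarabayashi~\cite{Kaw} greatly improved the dependence on $k$, and Bj\"orklund, Husfeldt and Taslaman~\cite{BHT} gave a randomized $2^kn^{O(1)}$-time algorithm. For planar graphs, Gahlawat, Rathod and Zehavi~\cite{GRZ} obtained the first subexponential parameterized algorithm, with running time $2^{O(\sqrt k\log k)}\cdot n$. We reprove their theorem in the following stronger form.

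\begin{theorem}\label{thm:fpt}
\TC{} on planar graphs can be solved deterministically in time $2^{O(\sqrt k)}+O(n)$.
\end{theorem}

A \emph{kernelization} is a polynomial-time algorithm that outputs an equivalent instance of the same problem whose size is bounded in terms of $k$. On general graphs, Wahlstr\"om~\cite{Wah} compressed \TC{} to polynomial size, but into a different problem. The second main result of~\cite{GRZ} is a kernel of size $k\log^{O(1)}k$ for planar graphs, computed in time $k^{O(1)}\cdot n$. Our proof strengthens it as well.

\begin{theorem}\label{thm:kernel}
Given a planar instance $(G,T)$ of \TC, one can compute deterministically, in time $O(n)$, an equivalent planar instance with $O(k)$ vertices and edges.
\end{theorem}

\subsection{Related Problems}
For \textsc{Disjoint Paths} on planar graphs, Adler et al.~\cite{Adler} showed that a vertex shielded from the terminals by $2^{O(k)}$ concentric cycles is irrelevant. Cho, Oh and Oh~\cite{Cho}, building on Reed~\cite{Reed}, remove such vertices in time linear in $n$. W{\l}odarczyk and Zehavi~\cite{WZ} gave a kernel polynomial in $k$ and the treewidth. All these works are used in~\cite{GRZ}. More recently, Thilikos and Wiederrecht~\cite{TW} and Bentert, Cavallaro and Wiederrecht~\cite{BCW} studied \TC{} when the arrangement of the terminals is restricted instead of their number.

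The near-optimality of the running time in~\cite{GRZ} is conditional on the Exponential Time Hypothesis. Recent manuscripts report subexponential algorithms for satisfiability (see~\cite{AfterETH}), so we make no such claim for Theorem~\ref{thm:fpt}.

\subsection{Techniques}
The proof in~\cite{GRZ} first shows that $O(\log k)$ concentric cycles make a vertex irrelevant, using convex configurations, segment types and segment forests. It then removes irrelevant vertices quickly by cutting the plane into punctured planes, which yields a subgraph of treewidth $O(\sqrt k\log k)$. The kernel further requires two nested protrusion decompositions, the kernel of~\cite{WZ}, and algorithms for minor testing and for \textsc{Disjoint Paths}.

We keep the logarithmic irrelevant vertex bound, for which we give a short proof, and we need none of the later steps. The reason is that we apply the bound only inside \emph{subgraphs of constant size}, whose boundary vertices play the role of the terminals. There, irrelevant vertices can be found by brute force. The logarithm is then paid on a constant, so it disappears from the final bounds. Besides Kuratowski's theorem, we use only the four standard results stated in Section~\ref{sec:prelim}.

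Several ideas come from earlier work. The logarithmic bound is due to~\cite{GRZ}, and so is the exchange in the second case of Lemma~\ref{lem:switch}. Minimizing the union of a solution and a family of cycles is customary in such arguments~\cite{RS22,Adler}, and Claim~\ref{cl:outer} is related to the count of segment types in~\cite{Adler}. Our second reduction rule is protrusion replacement~\cite{Meta} with respect to topological folios~\cite{RS13,GKMW}. Baste, Sau and Thilikos~\cite{BST} used irrelevant vertices to bound the size of irreducible boundaried graphs, and the separator recursion behind such bounds comes from bidimensionality~\cite{FLST}. Replacing the regions of a division by smaller substitutes is separator-based sparsification~\cite{EGIS}, which Chang, Krauthgamer and Tan~\cite{CKT} iterate to build distance emulators. Our contribution is to see that these ideas together solve planar \TC.

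\section{Overview of Our Proofs}

A \emph{piece} is a subgraph that meets the terminals and the rest of the graph only in a set $B$ of $b$ boundary vertices.

\medskip\noindent\textbf{Irrelevant vertices (Section~\ref{sec:irr}).}
Suppose that every solution uses a vertex $v$ that is separated from $B$ by many concentric cycles of a piece. In a minimal such example, the solution never forms a $3\times3$ grid with these cycles, because it could be rerouted there. Consequently, the lengths of the cycles grow exponentially from the inside out, while the outermost one has length $O(b)$. So there are only $O(\log b)$ cycles.

\medskip\noindent\textbf{Reduced pieces (Section~\ref{sec:reduced}).}
A piece without such vertices has treewidth $O(\sqrt b\log b)=o(b)$. For large $b$, it therefore splits into two pieces with at most $0.7b$ boundary vertices each. For small $b$ there are finitely many behaviors, and we keep a smallest piece of each. The maximum size of a reduced piece thus satisfies $f(b)\le2f(0.7b)$, which gives $f(b)=o(b^2)$.

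\medskip\noindent\textbf{The algorithm (Section~\ref{sec:alg}).}
A planar graph splits into $O(n/\rho)$ regions of size $O(\rho)$ with $O(\sqrt\rho)$ boundary vertices each. All but $k$ of them are pieces, and these shrink to size $f(O(\sqrt\rho))=o(\rho)$. For a large constant $\rho$, this halves the graph until $O(k)$ vertices remain.

\section{Preliminaries}\label{sec:prelim}

The input graph is simple, but other graphs may have self-loops and parallel edges. Drawings are on the sphere and have no crossings. We write $\tw(H)$ for the treewidth of $H$ and $|C|$ for the length of a cycle $C$. To \emph{suppress} a vertex of degree two is to replace it and its two edges by a single edge.

If $k\le2$, a $T$-cycle exists exactly when some block with at least three vertices contains $T$, which can be tested in linear time. So we assume $k\ge3$. In particular, a $T$-cycle contains no self-loop and no two parallel edges.

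\begin{definition}[\textbf{Piece}]
Let $G$ be a graph and $T\subseteq V(G)$. A \emph{piece} of $(G,T)$ is a pair $(H,B)$, where $H$ is a subgraph of $G$ and $B\subseteq V(H)$, such that no vertex of $V(H)\setminus B$ belongs to $T$ or is incident with an edge outside $H$. We call $B$ the \emph{boundary}, and the other vertices of $H$ \emph{inner}.
\end{definition}

Note that $(H,B)$ is a piece of itself, and that every piece of $(H,B)$ is a piece of $(G,T)$.

\begin{definition}[\textbf{Nest}]
Fix a drawing of $H$, and let $B\subseteq V(H)$ and $v\in V(H)\setminus B$. An \emph{$r$-nest around $v$} is a set of $r$ pairwise vertex-disjoint cycles of $H$, each having $v$ strictly on one side and all of $B$ strictly on the other.
\end{definition}

If $B\ne\emptyset$, we number the cycles $C_1,\dots,C_r$ so that the closed disks $D_i$ that they bound on the side of $v$ satisfy $D_1\subset\dots\subset D_r$.

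Our first tool is the planar grid-minor theorem in a convenient form. It holds because a large grid contains $|B|+1$ disjoint subgrids, one of which encloses no vertex of $B$.

\begin{proposition}[{\cite[Lemma~1]{Adler}}]\label{p:grid}
Let $H$ be a drawn graph, $B\subseteq V(H)$ and $r\ge1$. If no vertex has an $r$-nest around it, then $\tw(H)\le9(r+1)\lceil\sqrt{|B|+1}\,\rceil$.
\end{proposition}

\begin{proposition}[{\cite[Lemma~7.20]{Book}}]\label{p:sep}
For every graph $H$ and $B\subseteq V(H)$, there is a partition $(A_1,S,A_2)$ of $V(H)$, with parts possibly empty, such that no edge joins $A_1$ to $A_2$, $|S|\le\tw(H)+1$, and $|A_i\cap B|\le\frac23|B|$ for $i=1,2$.
\end{proposition}

\begin{proposition}[\cite{Goodrich,KMS}]\label{p:div}
There is a constant $c\ge1$ with the following property for every fixed integer $\rho\ge c$. A simple planar graph with $n\ge\rho$ vertices can be written, deterministically and in time $O(n)$, as a union of at most $cn/\rho$ edge-disjoint subgraphs, called \emph{regions}. Each region has at most $c\rho$ vertices, of which at most $c\sqrt\rho$ belong to another region.
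\end{proposition}

This is the usual $r$-division, with $r=\rho$. To obtain this form, divide a triangulation of the graph, drop the added edges, and keep each remaining edge in just one region.

\begin{proposition}[\cite{DPBF}; see also~\cite{Meanders}]\label{p:dp}
In an $N$-vertex planar graph with polynomially bounded positive integer edge weights, the maximum weight of a cycle can be computed deterministically in time $2^{O(\sqrt N)}$.
\end{proposition}

\section{Irrelevant Vertex Argument}\label{sec:irr}

In this section $|T|\ge3$, and $G$ itself need not be planar.

\subsection{Rerouting in a Small Grid}

\begin{lemma}\label{lem:switch}
Let $L$ be a $T$-cycle of $G$ containing three vertex-disjoint paths $x_jy_jz_j$, $j=1,2,3$, with $y_j\notin T$. Suppose that $x_1x_2x_3$, $y_1y_2y_3$ and $z_1z_2z_3$ are paths in $G$. Then some $T$-cycle uses an edge of one of the latter three paths.
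\end{lemma}

\begin{proof}
Orient $L$, and call $x_jy_jz_j$ the $j$-th strand. First suppose that the second strand is traversed in the same direction as another one, say the first. Reversing $L$ if necessary, we can write $L=x_1y_1z_1\,P\,x_2y_2z_2\,Q\,x_1$. Then $z_1\,P\,x_2x_1\,Q^{-1}z_2z_1$ is a cycle on $V(L)\setminus\{y_1,y_2\}$, and it uses the edge $x_1x_2$.

Otherwise, the second strand is traversed opposite to both others. After possibly reversing $L$ and exchanging the indices $1$ and $3$, we have
\[
L=x_1y_1z_1\;P\;z_2y_2x_2\;Q\;x_3y_3z_3\;R\;x_1 .
\]
Then $x_1x_2\;Q\;x_3y_3y_2y_1z_1\;P\;z_2z_3\;R\;x_1$ is a cycle on $V(L)$ that uses $x_1x_2$; see Figure~\ref{fig:switch}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \s in {0,6.5}{
 \begin{scope}[xshift=\s cm]
  \draw[gray!50] (0,0) grid (2,2);
  \draw[dashed] (2,2) to[bend left=70] node[right]{$P$} (2,1);
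  \draw[dashed] (0,1) to[bend right=70] node[left]{$Q$} (0,0);
  \draw[dashed,rounded corners=6pt] (2,0)--(3.3,0)--(3.3,2.8)--(-.6,2.8)--(-.6,2)--(0,2);
  \node[right] at (3.3,1.4) {$R$};
  \foreach \row/\hh in {1/2,2/1,3/0}{
   \foreach \nm/\col in {x/0,y/1,z/2}{
    \fill (\col,\hh) circle (2pt);
    \node[above right,inner sep=1.5pt,font=\scriptsize] at (\col,\hh) {$\nm_{\row}$};}}
 \end{scope}}
\draw[very thick] (0,0)--(2,0) (0,1)--(2,1) (0,2)--(2,2);
\draw[very thick,xshift=6.5cm] (0,2)--(0,1) (2,1)--(2,0) (0,0)--(1,0)--(1,2)--(2,2);
\end{tikzpicture}
\caption{The second case of Lemma~\ref{lem:switch}, before and after rerouting.}\label{fig:switch}
\end{figure}

\subsection{Logarithmic Depth}

Let $g(b)=2\lceil\log_{3/2}(5b+1)\rceil+1$.

\begin{lemma}\label{lem:irr}
Let $(H,B)$ be a piece of $(G,T)$, and suppose that some drawing of $H$ has a $g(|B|)$-nest around $v$. If $G$ has a $T$-cycle, then so does $G-v$.
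\end{lemma}

\begin{proof}
Take a counterexample with $|V(G)|+|E(G)|$ minimum, and put $b=|B|$ and $r=g(b)$. So $G$ has a $T$-cycle, and every $T$-cycle passes through $v$. Such a cycle also contains a terminal, and hence a path of $H$ from $v$ to $B$. Thus $b\ge1$, and every $T$-cycle meets every cycle of every nest around $v$.

Consider the following operations in $H$: deleting an edge, deleting or suppressing an inner vertex other than $v$, and contracting an edge between two inner vertices other than $v$. None of them creates a $T$-cycle that avoids $v$. By minimality, none of them can preserve both a $T$-cycle and an $r$-nest around $v$. Contracting a common edge would preserve both, so
\begin{equation}\label{eq:star}
\text{no $T$-cycle shares an edge with any $r$-nest around $v$.}\tag{$\star$}
\end{equation}

Fix a $T$-cycle $L$ and an $r$-nest $C_1,\dots,C_r$ around $v$. Color the edges of the nest \emph{blue}, and the edges of $L$ in $H$ \emph{red}. Every edge of $H$ is colored, or we could delete it. Every vertex of $C_i$ is on $L$, or we could contract an edge of $C_i$ incident with it. Every inner vertex other than $v$ is on the nest, or we could delete or suppress it. In particular, each inner vertex is incident with exactly two red edges.

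Property~\eqref{eq:star} has three consequences.
\begin{itemize}
\item[(A)] \emph{If $xyz$ is a red path and $y$ is inner, then no blue edge joins $x$ and $z$.} Otherwise we could shortcut $L$ along that edge.
\item[(B)] \emph{There are no three disjoint red paths $x_jy_jz_j$ such that $x_1x_2x_3$, $y_1y_2y_3$ and $z_1z_2z_3$ are blue paths.} This is Lemma~\ref{lem:switch}.
\item[(C)] \emph{If a red edge $e$ has both ends on $C_i$, then $i=r$, and $e$ cuts the outside of $D_r$ into two open disks that both contain a vertex of $B$.} Otherwise, $B$ lies in a single one of the three faces of $C_i+e$, and $v$ lies in another. One of these two faces is bounded by a cycle through $e$. Replacing $C_i$ by this cycle gives an $r$-nest with a red edge.
\end{itemize}

We call the edges in (C) \emph{chords}. Put $C_0=\{v\}$. By (C), every red edge drawn in $D_r$ joins $C_{i-1}$ to $C_i$ for some $i$; we call its end in $C_{i-1}$ a \emph{parent} of its other end. A red edge at a vertex of $C_i$, $i\ge1$, is \emph{outward} if it is drawn outside $D_i$.

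\begin{claim}\label{cl:parent}
Every vertex of the nest has at most one parent, and hence has an outward edge.
\end{claim}

\begin{proof}[Proof of the claim]
Let $i$ be least such that some $y\in V(C_i)$ has two parents $x$ and $z$. Then $i\ge2$. The path $xyz$ and an arc $Q$ of $C_{i-1}$ bound a disk that lies between $C_{i-1}$ and $C_i$ and meets $C_i$ only in $y$. An internal vertex of $Q$ would have an outward edge, by the choice of $i$. This edge would lie in the disk and be a third red edge at $y$. So $Q$ is a single blue edge, contrary to (A).
\end{proof}

\begin{claim}\label{cl:growth}
All cycles of the nest have length at least $4$, and $|C_{i+2}|\ge\frac32|C_i|$ for $1\le i\le r-2$.
\end{claim}

\begin{proof}[Proof of the claim]
By (A), the two neighbors of $v$ are not consecutive on $C_1$, so $|C_1|\ge4$. For each $x\in V(C_i)$ with $1\le i<r$, choose an outward edge $x\sigma(x)$. By Claim~\ref{cl:parent}, the map $\sigma\colon V(C_i)\to V(C_{i+1})$ is injective, so all the cycles have length at least $4$. By planarity, $\sigma$ preserves the cyclic order.

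Thus each edge $xx'$ of $C_i$ corresponds to an arc of $C_{i+2}$ from $\sigma^2(x)$ to $\sigma^2(x')$, and these arcs partition the edges of $C_{i+2}$. Call $xx'$ \emph{short} if its arc is a single edge. In that case the arc of $C_{i+1}$ from $\sigma(x)$ to $\sigma(x')$ is a single edge too, as $\sigma$ would map an internal vertex of it to an internal vertex of the former arc. So two consecutive short edges would violate (B). Hence at least half of the arcs have length at least two.
\end{proof}

\begin{claim}\label{cl:outer}
$|C_r|\le18b$.
\end{claim}

\begin{proof}[Proof of the claim]
Each vertex of $C_r$ has an outward edge, which is a chord or ends in $B$. At most $2b$ red edges end in $B$, so it suffices to show that there are at most $8b$ chords.

Fix $\beta\in B$. For a chord $e$, let $\Delta_e$ be the open disk from (C) that does not contain $\beta$. Any two such disks are nested or disjoint. So the nonempty sets $B\cap\Delta_e$ form a laminar family, which has fewer than $2b$ distinct members. If there are more than $8b$ chords, then at least five give the same set. The chords giving this set have nested disks; let $e_0,\dots,e_4$ be five consecutive ones. Write $e_j=y_jz_j$, so that $y_4,\dots,y_0,z_0,\dots,z_4$ appear in this order on $C_r$, possibly with repetitions.

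The open region between $e_j$ and $e_{j+1}$ contains no vertex of $B$. It contains no chord $e$ either: $\Delta_e$ would contain $\Delta_{e_j}$, contrary to the chords being consecutive, or be disjoint from $B$, contrary to (C). So it contains no red edge. By Claim~\ref{cl:parent}, the two arcs of $C_r$ that border it, from $y_j$ to $y_{j+1}$ and from $z_j$ to $z_{j+1}$, have no internal vertices. They cannot both have length zero, since red edges are not parallel. By (A), it is not the case that exactly one has length zero. Hence $y_0\dots y_4$ and $z_0\dots z_4$ are disjoint blue paths.

For $j=1,2,3$, the only outward edge at $y_j$ is $e_j$, so $y_j$ has a parent $x_j$. By (A), $x_1\ne x_2$. The edges $x_1y_1$, $y_1y_2$, $y_2x_2$ and an arc of $C_{r-1}$ bound a disk between $C_{r-1}$ and $C_r$. An internal vertex of this arc would have an outward edge, and so be a second parent of $y_1$ or $y_2$. Hence the arc is a single edge $x_1x_2$. Likewise, $x_2x_3$ is the next edge of $C_{r-1}$, and $x_1\ne x_3$ because $|C_{r-1}|\ge4$. The red paths $x_jy_jz_j$ now violate (B).
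\end{proof}

By Claim~\ref{cl:growth}, $|C_r|\ge4\cdot(3/2)^{(r-1)/2}>20b$. This contradicts Claim~\ref{cl:outer}.
\end{proof}

\section{Kernelization}\label{sec:reduced}

\subsection{Two Reduction Rules}

\begin{definition}[\textbf{Signature}]
The \emph{signature} of $(H,B)$ is the set of simple graphs $F$ with $B\subseteq V(F)$ and $|V(F)\setminus B|\le6$ such that $H$ contains a subdivision of $F$ in which each vertex of $B$ represents itself. The graphs $F$ are taken up to isomorphisms that fix $B$ pointwise.
\end{definition}

To \emph{replace} a piece $(H,B)$ by $(H',B)$ is to remove the edges and inner vertices of $H$ and to add $H'$, using new vertices for $V(H')\setminus B$. The following rules apply to any graph with a distinguished vertex set, and each decreases the number of vertices.

\begin{description}
\item[Rule 1.] If a piece $(H,B)$ has a drawing with a $g(|B|)$-nest around a vertex $v$, delete $v$.
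\item[Rule 2.] If a piece $(H,B)$ has the same signature as some $(H',B)$, where $H'$ is simple and has fewer vertices than $H$, replace $(H,B)$ by $(H',B)$.
\end{description}

\begin{lemma}\label{lem:safe}
If $G$ is planar and $|T|\ge3$, then applying either rule to $(G,T)$ gives an equivalent planar instance.
\end{lemma}

\begin{proof}
For Rule~1, this is Lemma~\ref{lem:irr}. Let $G'$ be the result of Rule~2, and let $W\subseteq G$ be a $T$-cycle or a subdivision of $K_5$ or $K_{3,3}$. In $W$, suppress all vertices of degree two that are inner vertices of $H$. The resulting graph $W'$ is simple, because it is a cycle through at least three terminals or still a subdivision of $K_5$ or $K_{3,3}$. At most six inner vertices survive.

These vertices, the set $B$, and the edges of $W'$ that come from $H$ form a member $F$ of the signature of $(H,B)$. Hence $H'$ also contains a subdivision of $F$ in which each vertex of $B$ represents itself. Together with the edges of $W$ outside $H$, this gives a subdivision of $W'$ in $G'$ containing every terminal of $W$.

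The same argument applies from $G'$ to $G$. So $G$ has a $T$-cycle if and only if $G'$ does, and $G'$ is planar by Kuratowski's theorem.
\end{proof}

\subsection{Reduced Pieces Are Small}

Call $(H,B)$ \emph{reduced} if neither rule applies to any of its pieces. Then all of its pieces are reduced as well. For real $b\ge0$, let $f(b)$ be the supremum of $|V(H)|$ over all reduced $(H,B)$ with $H$ planar and $|B|\le b$.

\begin{lemma}\label{lem:size}
The value $f(b)$ is finite for every $b$, and $f(b)=O(b^{1.95})$.
\end{lemma}

\begin{proof}
Discarding self-loops and duplicate edges does not change a signature. So, by Rule~2, two reduced pairs with the same boundary and signature have the same number of vertices. Up to renaming the boundary, there are finitely many signatures with $|B|\le b$. Hence $f(b)$ is finite.

Let $(H,B)$ be reduced, with $H$ planar and $|B|\le b$. As Rule~1 does not apply, Proposition~\ref{p:grid} gives
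\begin{equation}\label{eq:tw}
\tw(H)\le9(g(b)+1)\lceil\sqrt{b+1}\,\rceil=O(\sqrt b\log b).
\end{equation}
Thus there is an absolute constant $b_0$ such that $\tw(H)+1\le b/30$ whenever $b\ge b_0$. For such $b$, take $(A_1,S,A_2)$ from Proposition~\ref{p:sep}. The two pairs
\[
\bigl(H[A_i\cup S],\ (A_i\cap B)\cup S\bigr),\qquad i=1,2,
\]
are pieces of $(H,B)$, so they are reduced. They cover $V(H)$, and each has at most $\frac23b+\frac1{30}b=0.7b$ boundary vertices. Therefore
\[
f(b)\le2f(0.7b)\qquad\text{for all }b\ge b_0 .
\]
Since $f(b_0)$ is finite and $2\cdot0.7^{1.95}<1$, induction gives $f(b)=O(b^{1.95})$.
\end{proof}

\section{Linear Time Kernelization and the FPT Algorithm}\label{sec:alg}

Let $c$ be the constant of Proposition~\ref{p:div}. Since $f(b)=o(b^2)$, we can fix an integer $\rho\ge c$ with
\[
f(c\sqrt\rho)\le\frac{\rho}{4c}.
\]
This is an absolute constant, independent of the input.

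\medskip\noindent\textbf{Algorithm} \textsc{Shrink}$(G,T)$. While $G$ has more than $4c\rho k$ vertices, perform the following round.
\begin{itemize}
\item Step 1. Divide $G$ into regions by Proposition~\ref{p:div}. For each region $R$, let $B_R$ be the set of its vertices that belong to another region.
\item Step 2. For each region $R$ with no terminal in $V(R)\setminus B_R$, apply Rules~1 and~2 to $(R,B_R)$ until it is reduced.
\item Step 3. Let $G$ be the union of the resulting regions, and discard duplicate edges.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Each pair $(R,B_R)$ handled in Step~2 is a piece of the current instance. It remains a piece while it is modified, and so do the others. Hence every rule applied in Step~2 is applied to a piece of the current instance. By Lemma~\ref{lem:safe}, the instance stays planar and equivalent to the input.

Consider a round that starts with $m>4c\rho k$ vertices. Step~2 skips at most $k$ regions, since a vertex of $V(R)\setminus B_R$ lies in no other region. Every other region ends with at most $f(c\sqrt\rho)$ vertices. So the number of vertices after the round is at most
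\[
k\cdot c\rho+\frac{cm}{\rho}\cdot f(c\sqrt\rho)\le\frac m4+\frac m4=\frac m2 .
\]

Whether a rule applies can be decided by a finite search over the pieces, their combinatorial embeddings, and the smaller simple graphs. A region has at most $c\rho$ vertices, so Step~2 takes constant time per region. Step~1 takes time $O(m)$, and so does Step~3 with bucket sort. As $m$ halves in each round, the total time is $O(n)$. The output is a simple planar graph with at most $4c\rho k$ vertices, and hence with $O(k)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Compute the kernel of Theorem~\ref{thm:kernel}, and let $N=O(k)$ be its number of vertices. Give each edge $uv$ the weight $1+N\cdot|\{u,v\}\cap T|$. A cycle $C$ then has weight $|C|+2N\cdot|V(C)\cap T|$, which exceeds $2Nk$ exactly when $C$ is a $T$-cycle. Proposition~\ref{p:dp} decides whether such a cycle exists in time $2^{O(\sqrt k)}$.
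\end{proof}

\begin{remark}
The integer $\rho$ is the only constant built into the algorithm beyond $c$, and it can be computed from an explicit bound on $f(b_0)$. By~\eqref{eq:tw}, a reduced planar $(H,B)$ with $|B|\le b_0$ has a rooted binary tree decomposition whose bags contain $B$ and have at most $t$ vertices, for an explicit $t$. The bags at and below a node induce a reduced piece whose boundary is the bag of that node. These pieces have at most $s$ different sizes, where $s$ bounds the number of signatures with at most $t$ boundary vertices. A piece of size $m$ at an internal node has a child piece of size between $(m-t)/2$ and $m$. Following such children from the root to a leaf gives $f(b_0)\le2^st$.
\end{remark}

\section{Conclusion}

Both main theorems of~\cite{GRZ} follow, without their logarithmic factors, from one rerouting lemma and a subquadratic bound on reduced pieces. The constant $\rho$ that our argument provides is enormous, and it would be interesting to find explicit rules that give a linear kernel with a moderate constant. Also, because of Rule~2, our kernel need not be a subgraph of the input, unlike the intermediate graph of small treewidth in~\cite{GRZ}. Finally, Lemma~\ref{lem:irr} uses planarity only inside the piece, which may help in extending the approach to larger graph classes.

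\end{document}
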